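\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\title{A short proof of global boundary stabilization\\
for 1d systems of scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bastin, Coron and Hayat have shown that scalar conservation laws with positive
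velocities, coupled by a boundary feedback, are well posed for bounded entropy
solutions, and globally exponentially stable in $L^1$ or $L^\infty$ when the
feedback is dissipative. We derive these theorems, under the same assumptions,
from Kru\v{z}kov's theorem and one weighted balance inequality on a rectangle.
We use no trace theorem and no theory of initial--boundary value problems. The
argument also gives Lipschitz dependence on the initial datum and an optimal
$L^\infty$ decay estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

A hyperbolic system on an interval is expected to be stable if each wave is
damped when it is fed back from one end to the other. For small classical
solutions, results of this kind go back to Greenberg--Li \cite{GL} and Li
\cite{Li}; see \cite{BC,CN} for later developments. Solutions with shocks were
treated in BV by Coron, Ervedoza, Ghoshal, Glass and Perrollaz \cite{CEGGP}
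(locally, for $2\times2$ systems) and by Dus \cite{Dus} (semi-globally, for
diagonal systems). Recently, Bastin, Coron and Hayat \cite{BCH} obtained global
results for entropy solutions that are merely bounded.

The system studied in \cite{BCH}, and here, is
\begin{gather}
 \partial_t u_i+\partial_x f_i(u_i)=0,\qquad t>0,\quad x\in(0,1),\quad
 i\in\{1,\dots,n\},\label{eq:sys}\\
 u(t,0)=G(u(t,1)).\label{eq:feedback}
\end{gather}
We write $u=(u_1,\dots,u_n)^\top$ and $f(u)=(f_1(u_1),\dots,f_n(u_n))^\top$.
The standing assumptions are that $G:\R^n\to\R^n$ is globally Lipschitz, that
$G(0)=0$, that $f_i\in C^2(\R)$, and that for some constant $a$
\begin{equation}\label{eq:pos}
 f_i'\ge a>0\quad\text{on }\R,\qquad i\in\{1,\dots,n\}.
\end{equation}
Our aim is to give a simpler proof of the well-posedness theorem and of the
three stability theorems of \cite{BCH}. The only result on conservation laws
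that we quote is Kru\v{z}kov's (Theorem~\ref{thm:kru}), in which no boundary
appears. Every estimate then comes from choosing the weight in one inequality
(Lemma~\ref{lem:balance}).

\medskip
\noindent\textbf{Well-posedness from the Cauchy problem.}
The proof in \cite{BCH} rests on the strong trace theorems of Kwon--Vasseur and
Panov \cite{KV,Panov} and on the theory of the initial--boundary value problem
\cite{BLN,CKK}. It adds a maximum principle and a propagation lemma, the latter
proved with traces on oblique lines. We replace this material by the following
observation. Extend the initial datum by a constant to the left of $x=0$, and
solve on the whole line. Comparing the solution with its translates shows that
it is continuous in $x$ with values in $L^1(0,T)$. It therefore has strong
traces, and its trace at $x=0$ is the chosen constant. Step inputs follow by
concatenation, and bounded inputs by density.

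\medskip
\noindent\textbf{Exponential stability.}
Uniqueness, continuous dependence and decay in $L^1$ are cases of a single
estimate (Corollary~\ref{cor:loop}). For the $L^\infty$ norm, \cite{BCH} uses a
family of $L^{2m}$ Lyapunov functions, a lemma on Dini derivatives and the limit
$m\to\infty$. Here Corollary~\ref{cor:loop} shows that certain boxes of $\R^n$
are invariant, and Lemma~\ref{lem:balance} shows that the solution enters a
smaller box after time $1/a$.

\medskip
\noindent\textbf{Relation to earlier work.}
From \cite{BCH} we keep the use of the transport delay to close the loop, the
two choices of entropy in Section~\ref{sec:L1}, and the truncation of the flux
in Section~\ref{sec:Linfty}. Exponential weights are a standard tool in
stabilization \cite{Coron,BC}. Donadello--Perrollaz \cite{DP} applied them to
the distance between two entropy solutions, to show that the initial datum is
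forgotten in finite time. Moving cut-offs and comparison with translates are
classical since \cite{Kruzhkov}. Representing a constant inflow by an exterior
state is also a familiar device; compare \cite{DL}. For monotone fluxes and BV
data, regularity along vertical lines is proved in \cite{Ruf,DMS}. Finally, one
contraction per crossing of the domain is the mechanism of the proofs by
characteristics in \cite{GL,Li}.

\medskip
\noindent\textbf{Organization of the paper.}
The theorems are stated in Section~\ref{sec:results}, and the weighted
inequality is established in Section~\ref{sec:entropy}. Well-posedness is proved
in Section~\ref{sec:wp}, and stability in Sections~\ref{sec:L1}
and~\ref{sec:Linfty}. Appendix~\ref{app} contains two routine verifications.

\section{Main results}\label{sec:results}

For $T>0$ let $Q=(0,T)\times(0,1)$. The $L^1$ and $L^\infty$ norms of
$\R^n$-valued functions are built on $|z|_1=\sum_i|z_i|$ and
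$|z|_\infty=\max_i|z_i|$ respectively. We denote by $L$ a Lipschitz constant of
$G$ for $|\cdot|_1$, and by $\mathcal D^n$ the set of matrices
$\Delta=\mathrm{diag}(\Delta_1,\dots,\Delta_n)$ with all $\Delta_i>0$. When $f$
is globally Lipschitz, we fix $b$ such that
\begin{equation}\label{eq:ab}
 a\le f_i'\le b\quad\text{on }\R,\qquad i\in\{1,\dots,n\}.
\end{equation}

A \emph{solution} of \eqref{eq:sys}--\eqref{eq:feedback} with initial datum
$u_0$ is an entropy solution
\begin{equation}\label{eq:class}
 u\in C([0,T];L^1(0,1))\cap L^\infty(Q)
\end{equation}
with $u(0,\cdot)=u_0$, which has strong traces at $x=0$ and $x=1$ satisfying
\eqref{eq:feedback} for a.e.\ $t\in(0,T)$. Entropy solutions and traces are
defined in Section~\ref{sec:entropy}.

The first result contains \cite[Theorem 2.1]{BCH}, with a Lipschitz estimate in
place of continuous dependence.

\begin{theorem}[Well-posedness]\label{thm:main}
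Let $f$ be globally Lipschitz. For every $T>0$ and every
$u_0\in L^\infty(0,1)$, the system \eqref{eq:sys}--\eqref{eq:feedback} has
exactly one solution $u$ with initial datum $u_0$. It also belongs to
$C([0,1];L^1(0,T))$. If $v$ is the solution with initial datum $v_0$ and
$\kappa=\max\{1,bL/a\}$, then
\begin{equation}\label{eq:lip}
 \|u(t,\cdot)-v(t,\cdot)\|_{L^1(0,1)}
 \le\kappa^{1+bt}\|u_0-v_0\|_{L^1(0,1)},\qquad t\in[0,T].
\end{equation}
\end{theorem}

By uniqueness, the solutions for different values of $T$ define one solution for
all $t\ge0$. The next two results contain
\cite[Theorems 2.4, 2.6 and 2.7]{BCH}.

\begin{theorem}[Global decay in $L^1$]\label{thm:L1}
Let $f$ be globally Lipschitz and $\mu>0$. Suppose that one of the following
holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are $p_1,\dots,p_n>0$ such that, for all $y\in\R^n$,
\begin{equation}\label{eq:cond1}
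 \sum_{i=1}^n p_i|f_i(G_i(y))-f_i(0)|
 \le e^{-\mu}\sum_{i=1}^n p_i|f_i(y_i)-f_i(0)|.
\end{equation}
\item Each $f_i$ is convex on $(-\infty,0]$ and concave on $[0,+\infty)$, and
there is $\Delta\in\mathcal D^n$ such that, for all $y\in\R^n$,
\begin{equation}\label{eq:cond2}
 |\Delta G(y)|_1\le e^{-\mu}|\Delta y|_1.
\end{equation}
\end{enumerate}
Then there is $C>0$ such that, for every $u_0\in L^\infty(0,1)$, the solution
satisfies
\begin{equation}\label{eq:decay1}
 \|u(t,\cdot)\|_{L^1(0,1)}\le Ce^{-a\mu t}\|u_0\|_{L^1(0,1)},\qquad t\ge0.
\end{equation}
\end{theorem}

\begin{theorem}[Global decay in $L^\infty$]\label{thm:Linfty}
Suppose that, for some $\mu>0$ and $\Delta\in\mathcal D^n$,
\begin{equation}\label{eq:cond3}
 |\Delta G(y)|_\infty\le e^{-\mu}|\Delta y|_\infty,\qquad y\in\R^n.
\end{equation}
Then, whether or not $f$ is globally Lipschitz,
\eqref{eq:sys}--\eqref{eq:feedback} has exactly one solution for every $T>0$ and
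every $u_0\in L^\infty(0,1)$, and
\begin{equation}\label{eq:decayinf}
 \|\Delta u(t,\cdot)\|_{L^\infty(0,1)}
 \le e^{-\mu\lfloor at\rfloor}\|\Delta u_0\|_{L^\infty(0,1)},\qquad t\ge0.
\end{equation}
In particular $\|u(t,\cdot)\|_{L^\infty}\le Ce^{-a\mu t}\|u_0\|_{L^\infty}$
with $C=e^\mu\max_i\Delta_i/\min_i\Delta_i$.
\end{theorem}

\begin{remark}
For $n=1$, $f(z)=az$, $G(y)=e^{-\mu}y$ and $u_0=1$, estimate
\eqref{eq:decayinf} is an equality at every time.
\end{remark}

\section{Entropy solutions and a weighted balance}\label{sec:entropy}

Since $f_i$ is increasing, Kru\v{z}kov's entropy flux
$\mathrm{sgn}(z-k)(f_i(z)-f_i(k))$ equals $|f_i(z)-f_i(k)|$.

\begin{definition}\label{def:entropy}
A bounded measurable function $u$ is an \emph{entropy solution} in an open set
$\Omega\subset\R^2$ if, for all $k\in\R$ and all $i$,
\begin{equation}\label{eq:kru}
 \partial_t|u_i-k|+\partial_x|f_i(u_i)-f_i(k)|\le0
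 \quad\text{in }\mathcal D'(\Omega).
\end{equation}
A bounded function $g$ on $(0,T)\times(\alpha,\beta)$ has the \emph{strong
trace} $g(\cdot,\alpha)\in L^\infty(0,T)$ at $x=\alpha$ if
\begin{equation}\label{eq:trace}
 \lim_{\varepsilon\to0^+}\frac1\varepsilon\int_\alpha^{\alpha+\varepsilon}
 \|g(\cdot,x)-g(\cdot,\alpha)\|_{L^1(0,T)}\,dx=0.
\end{equation}
The trace at $x=\beta$ is defined in the same way.
\end{definition}

\begin{remark}
In \cite{BCH} the entropy inequality includes the initial term. In the class
\eqref{eq:class}, a cut-off near $t=0$ shows that this amounts to
\eqref{eq:kru} together with $u(0,\cdot)=u_0$. Also, the traces of \cite{BCH}
are limits in $L^1(0,T)$ without averaging in $x$. Such traces satisfy
\eqref{eq:trace}, so our uniqueness statement covers the solutions of
\cite{BCH}. Conversely, the solution that we construct lies in
$C([0,1];L^1(0,T))$, so it has traces in the sense of \cite{BCH}.
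\end{remark}

We use the following classical theorem, applied to each component; see
\cite{Kruzhkov} or \cite[Chapter 6]{Dafermos}. Part (ii) is the local inequality
obtained by doubling the variables.

\begin{theorem}[Kru\v{z}kov]\label{thm:kru}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $U_0\in L^\infty(\R)$ there is an entropy solution
$U\in C([0,T];L^1_{\rm loc}(\R))$ in $(0,T)\times\R$ with $U(0,\cdot)=U_0$ and
$\|U\|_{L^\infty}\le\|U_0\|_{L^\infty}$.
\item Two entropy solutions $u,v$ in an open set $\Omega$ satisfy
\[
 \partial_t|u-v|_1+\partial_x|f(u)-f(v)|_1\le0\quad\text{in }\mathcal D'(\Omega).
\]
\end{enumerate}
\end{theorem}

We assume \eqref{eq:ab} from now on, until the last step of
Section~\ref{sec:Linfty}.

\begin{definition}
A \emph{dissipative pair} on $(0,T)\times(\alpha,\beta)$ is a pair $(\eta,q)$ of
bounded real functions such that $\eta\in C([0,T];L^1(\alpha,\beta))$, $q$ has
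strong traces at $\alpha$ and $\beta$, and
\begin{equation}\label{eq:pair}
 \eta_t+q_x\le0\ \text{ in }\mathcal D',\qquad
 0\le a\eta\le q\le b\eta\ \text{ a.e.}
\end{equation}
\end{definition}

We need two examples. Let $u,v$ be entropy solutions in
$C([0,T];L^1(\alpha,\beta))$ with strong traces. Locally Lipschitz functions of
$(u,v)$ inherit the continuity in time and the traces. By
Theorem~\ref{thm:kru}(ii) and \eqref{eq:ab},
\begin{equation}\label{eq:P1}
 \eta=|u-v|_1,\qquad q=|f(u)-f(v)|_1
\end{equation}
is a dissipative pair. If the functions $h_i:\R\to[0,+\infty)$ are convex and
$h_i(0)=0$, then so is
\begin{equation}\label{eq:P2}
 \eta=\sum_{i=1}^n h_i(u_i),\qquad q=\sum_{i=1}^n H_i(u_i),\qquad
 \text{where }H_i(z)=\int_0^z h_i'(s)f_i'(s)\,ds.
\end{equation}
Indeed, $\eta_t+q_x\le0$ is the usual inequality for convex entropies
(Appendix~\ref{app}), and $ah_i\le H_i\le bh_i$ because $s\,h_i'(s)\ge0$.

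Condition \eqref{eq:pair} says that the density $\eta$ moves to the right at a
speed between $a$ and $b$. We therefore call \emph{weight} any function
$\varphi(t,x)=\theta(x-ct)$, where $\theta\ge0$ is smooth or is the indicator
function of an open half-line, and where
\[
 \text{either $\theta$ is nondecreasing and $c=b$,}\qquad
 \text{or $\theta$ is nonincreasing and $c=a$.}
\]

\begin{lemma}[Weighted balance]\label{lem:balance}
For every dissipative pair, every weight $\varphi$ and every $t\in[0,T]$,
\begin{equation}\label{eq:balance}
 \int_\alpha^\beta(\varphi\eta)(t,x)\,dx+\int_0^t(\varphi q)(s,\beta)\,ds
 \le\int_\alpha^\beta(\varphi\eta)(0,x)\,dx+\int_0^t(\varphi q)(s,\alpha)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
If $\theta$ is smooth, \eqref{eq:pair} gives
\[
 (\varphi\eta)_t+(\varphi q)_x\le\theta'(x-ct)\,(q-c\eta)\le0,
\]
and we integrate over $(0,t)\times(\alpha,\beta)$ (Appendix~\ref{app}). The
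indicator function of an open half-line is the increasing pointwise limit of
smooth nonnegative functions with the same monotonicity, so this case follows by
monotone convergence.
\end{proof}

\begin{corollary}\label{cor:loop}
Let $(\eta,q)$ be a dissipative pair on $Q$, and let $\lambda\in\R$ be such that
$q(t,0)\le e^\lambda q(t,1)$ for a.e.\ $t$. Put $c=b$ if $\lambda\ge0$, and
$c=a$ if $\lambda<0$. Then
\begin{equation}\label{eq:loop}
 \int_0^1\eta(t,x)\,dx\le e^{|\lambda|+\lambda ct}\int_0^1\eta(0,x)\,dx,
 \qquad t\in[0,T].
\end{equation}
\end{corollary}

\begin{proof}
For the weight $\varphi=e^{\lambda(x-ct)}$ we have
$(\varphi q)(s,0)\le(\varphi q)(s,1)$. Hence \eqref{eq:balance} gives
$\int_0^1e^{\lambda x}\eta(t,x)\,dx\le
e^{\lambda ct}\int_0^1e^{\lambda x}\eta(0,x)\,dx$, which implies
\eqref{eq:loop}.
\end{proof}

\section{Well-posedness via the Cauchy problem}\label{sec:wp}

In this section we prove Theorem~\ref{thm:main}.

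\medskip
\noindent\textbf{Uniqueness and continuous dependence.}
For two solutions $u,v$ of \eqref{eq:sys}--\eqref{eq:feedback}, the pair
\eqref{eq:P1} satisfies
\[
 q(t,0)\le b\,|G(u(t,1))-G(v(t,1))|_1\le bL\,|u(t,1)-v(t,1)|_1
 \le\kappa\,q(t,1).
\]
Corollary~\ref{cor:loop} with $\lambda=\ln\kappa$ gives \eqref{eq:lip}, and
hence uniqueness.

\medskip
\noindent\textbf{The open loop.}
Let $X$ be the space of elements of $L^1(Q)$ that have a representative in
$C([0,T];L^1(0,1))$ and a representative in $C([0,1];L^1(0,T))$. It is a Banach
space for the norm
\[
 \|u\|_X=\max_{0\le t\le T}\|u(t,\cdot)\|_{L^1(0,1)}
 +\max_{0\le x\le1}\|u(\cdot,x)\|_{L^1(0,T)}.
\]
A bounded element of $X$ has strong traces on every vertical line.

\begin{proposition}\label{prop:open}
For all $u_0\in L^\infty(0,1)$ and $w\in L^\infty(0,T)$ there is exactly one
entropy solution $u\in X\cap L^\infty(Q)$ with $u(0,\cdot)=u_0$ and
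$u(\cdot,0)=w$.
\end{proposition}

\begin{proof}
Let $u,v\in X$ be entropy solutions with the same initial datum. We apply
Lemma~\ref{lem:balance} to \eqref{eq:P1} with $\varphi=1$, first with
$(\alpha,\beta)=(0,1)$ and any $t$, then with $(\alpha,\beta)=(0,x)$ and $t=T$.
This gives
\begin{equation}\label{eq:X}
 \|u-v\|_X\le(b+b/a)\,\|u(\cdot,0)-v(\cdot,0)\|_{L^1(0,T)},
\end{equation}
and hence uniqueness. We now construct a solution bounded by
$M=\max\{\|u_0\|_{L^\infty},\|w\|_{L^\infty}\}$.

\smallskip
\emph{Step 1: $w$ is constant.}
Let $U_0$ be equal to $u_0$ on $(0,1)$ and to $w$ elsewhere, and let $U$ be
given by Theorem~\ref{thm:kru}(i). We claim that every entropy solution
$V\in C([0,T];L^1_{\rm loc}(\R))$, with initial datum $V_0$, satisfies
\begin{equation}\label{eq:vertical}
 a\,\|U(\cdot,\beta)-V(\cdot,\beta)\|_{L^1(0,T)}
 \le\int_{-\infty}^\beta|U_0-V_0|_1\,dx\qquad\text{for a.e. }\beta\in\R.
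\end{equation}
Let $(\eta,q)$ be the pair \eqref{eq:P1} formed with $U$ and $V$. Almost every
$x$ is a Lebesgue point of the bounded map $x\mapsto q(\cdot,x)\in L^1(0,T)$,
and at such a point $q(\cdot,x)$ is a trace from both sides in the sense of
\eqref{eq:trace}. Take two Lebesgue points $\beta$ and $\alpha<\beta-bT$. The
weight $\mathbf 1_{\{x-bt>\alpha\}}$ equals $0$ on $x=\alpha$ and $1$ on
$x=\beta$, so \eqref{eq:balance} gives \eqref{eq:vertical}.

Take first $V(t,x)=U(t,x+h)$. For every $h$ and a.e.\ $x$,
\[
 a\,\|U(\cdot,x+h)-U(\cdot,x)\|_{L^1(0,T)}\le\|U_0(\cdot+h)-U_0\|_{L^1(\R)},
\]
and the right-hand side tends to $0$ with $h$, since $U_0-w\in L^1(\R)$. By
Fubini's theorem, the continuous maps
$x\mapsto\varepsilon^{-1}\int_0^\varepsilon U(\cdot,x+h)\,dh$ therefore converge
to $U$ in $L^\infty(\R;L^1(0,T))$ as $\varepsilon\to0$. So $U$ has a
representative in $C(\R;L^1(0,T))$.

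Take next the constant solution $V=w$. Then \eqref{eq:vertical} gives
$U(\cdot,x)=w$ for a.e.\ $x<0$, and by continuity for $x=0$. The restriction of
$U$ to $Q$ is the required solution.

\smallskip
\emph{Step 2: $w$ is a step function.}
We apply Step 1 on the successive intervals where $w$ is constant, starting each
time from the state just reached. The resulting function belongs to $X$ and is
bounded by $M$. It satisfies \eqref{eq:kru} across each switching time, because
it is continuous there with values in $L^1(0,1)$, so that the two terms produced
by a cut-off in time cancel.

\smallskip
\emph{Step 3: $w$ is bounded.}
Choose step functions $w^j\to w$ in $L^1(0,T)$ with
$\|w^j\|_{L^\infty}\le\|w\|_{L^\infty}$. The corresponding solutions are bounded
by $M$, and they form a Cauchy sequence in $X$ by \eqref{eq:X}. The bound, the
inequalities \eqref{eq:kru} and the values at $t=0$ and $x=0$ all pass to the
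limit.
\end{proof}

\noindent\textbf{Closing the loop.}
Fix $u_0$. Let $u^w$ be the solution given by Proposition~\ref{prop:open}, and
define
\[
 \Phi:L^\infty(0,T)\to L^\infty(0,T),\qquad \Phi(w)=G(u^w(\cdot,1)).
\]
Suppose that $w=z$ for a.e.\ $t<\tau$, where $\tau\ge0$. We apply
Lemma~\ref{lem:balance} to the pair \eqref{eq:P1} formed with $u^w$ and $u^z$,
with the weight $\mathbf 1_{\{x>b(t-\tau)\}}$. The right-hand side of
\eqref{eq:balance} vanishes. Hence $u^w(t,1)=u^z(t,1)$, and so
$\Phi(w)=\Phi(z)$, for a.e.\ $t<\tau+1/b$ in $(0,T)$.

Put $w^0=0$ and $w^{k+1}=\Phi(w^k)$. By induction, $w^{k+1}=w^k$ for a.e.\
$t<k/b$ in $(0,T)$. For $k\ge bT$, the function $w^k$ is thus a fixed point of
$\Phi$, and $u^{w^k}\in X$ solves \eqref{eq:sys}--\eqref{eq:feedback}.
Theorem~\ref{thm:main} is proved. \qed

\section{Exponential decay in the \texorpdfstring{$L^1$}{L1}-norm}
\label{sec:L1}

To prove Theorem~\ref{thm:L1}, we use the pair \eqref{eq:P2} with
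\begin{align*}
 h_i(z)&=p_i|z|, & H_i(z)&=p_i|f_i(z)-f_i(0)| &&\text{in case (i)},\\
 h_i(z)&=\Delta_i\Bigl|\int_0^z\frac{ds}{f_i'(s)}\Bigr|, &
 H_i(z)&=\Delta_i|z| &&\text{in case (ii)}.
\end{align*}
In case (ii), the assumption on $f_i$ makes
$h_i'(z)=\Delta_i\,\mathrm{sgn}(z)/f_i'(z)$ nondecreasing, so $h_i$ is convex.
In both cases $\eta$ lies between two fixed positive multiples of $|u|_1$. By
\eqref{eq:feedback}, assumption \eqref{eq:cond1} or \eqref{eq:cond2} gives
$q(t,0)\le e^{-\mu}q(t,1)$. Corollary~\ref{cor:loop} with $\lambda=-\mu$ now
gives \eqref{eq:decay1}. \qed

\section{Exponential decay in the \texorpdfstring{$L^\infty$}{L-infinity}-norm}
\label{sec:Linfty}

We turn to Theorem~\ref{thm:Linfty}. In the first two steps $f$ is globally
Lipschitz, $u$ is the solution given by Theorem~\ref{thm:main}, and
$N(t)=\|\Delta u(t,\cdot)\|_{L^\infty(0,1)}$. For $r\ge0$, let $(\eta_r,q_r)$ be
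the pair \eqref{eq:P2} with $h_i(z)=(\Delta_i|z|-r)_+$. Then $\eta_r$ vanishes
exactly where $|\Delta u|_\infty\le r$. Moreover, both in $Q$ and for the
traces,
\begin{equation}\label{eq:qr}
 a\,(|\Delta u|_\infty-r)_+\le q_r\le nb\,(|\Delta u|_\infty-r)_+.
\end{equation}

\medskip
\noindent\textbf{Step 1: the solution stays in its initial box.}
Take $r=N(0)$, so that $\eta_r(0,\cdot)=0$. By \eqref{eq:cond3} and
\eqref{eq:qr}, we have $q_r(t,0)\le(nb/a)\,q_r(t,1)$. Corollary~\ref{cor:loop}
gives $\eta_r(t,\cdot)=0$, that is, $N(t)\le N(0)$ for all $t\ge0$.

\medskip
\noindent\textbf{Step 2: the box shrinks after time $1/a$.}
Take now $r=e^{-\mu}N(0)$. By Step 1, the outgoing trace satisfies
$|\Delta u(t,1)|_\infty\le N(0)$ a.e. Hence $|\Delta u(t,0)|_\infty\le r$ by
\eqref{eq:cond3}, and $q_r(t,0)=0$ a.e. The weight $\mathbf 1_{\{x<at\}}$
vanishes on $(0,1)$ at $t=0$, so the right-hand side of \eqref{eq:balance} is
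zero. At $t=1/a$ this weight equals $1$ on $(0,1)$. Thus
$\eta_r(1/a,\cdot)=0$, that is, $N(1/a)\le e^{-\mu}N(0)$.

Both steps can be started at any time. Hence $N$ is nonincreasing and
$N(t+1/a)\le e^{-\mu}N(t)$, which proves \eqref{eq:decayinf}.

\medskip
\noindent\textbf{Step 3: general fluxes.}
For $M>0$, choose a smooth bounded function $\sigma$ with $\sigma(s)=s$ on
$[-M,M]$, and put
\[
 f_i^M(z)=f_i(0)+\int_0^z f_i'(\sigma(s))\,ds.
\]
The flux $f^M$ is $C^2$, globally Lipschitz, and satisfies \eqref{eq:pos} with
the same $a$. Moreover $f_i^M=f_i$ on $[-M,M]$. If
$M>\|\Delta u_0\|_{L^\infty}/\min_i\Delta_i$, then by \eqref{eq:decayinf} the
solution for $f^M$ is bounded by $M$. It is therefore a solution for $f$, and it
satisfies \eqref{eq:decayinf}. Finally, two solutions for $f$ on $Q$ with the
same initial datum are bounded, so both are solutions for $f^M$ when $M$ is
large. They coincide by Theorem~\ref{thm:main}. \qed

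\section{Conclusion}

The well-posedness and global stability theorems of \cite{BCH} follow from
Kru\v{z}kov's theorem and the balance \eqref{eq:balance}. Weights that jump
across a line of speed $b$ give the traces and the delay. Exponential weights
give uniqueness, decay in $L^1$ and the invariant boxes. A weight that jumps
across a line of speed $a$ gives decay in $L^\infty$. The method depends on the
diagonal form of the flux and on \eqref{eq:pos}, so it does not address the
questions raised in \cite{BCH} about interior coupling or vanishing velocities.

\appendix

\section{Two routine verifications}\label{app}

\noindent\textbf{Integration over a rectangle.}
In the proof of Lemma~\ref{lem:balance}, with $\theta$ smooth and $t>0$, put
$A=\varphi\eta$ and $B=\varphi q$, so that $A_t+B_x\le0$. Choose
$\psi_\varepsilon\in C_c^\infty(0,t)$ and
$\chi_\varepsilon\in C_c^\infty(\alpha,\beta)$ with values in $[0,1]$, equal to
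$1$ at distance at least $\varepsilon$ from the endpoints, and with derivatives
$O(1/\varepsilon)$. Then
\[
 0\le\iint A\,\psi_\varepsilon'\chi_\varepsilon\,dx\,ds
 +\iint B\,\psi_\varepsilon\chi_\varepsilon'\,dx\,ds.
\]
As $\varepsilon\to0$, the first integral tends to
$\int_\alpha^\beta(A(0,x)-A(t,x))\,dx$, because
$A\in C([0,T];L^1(\alpha,\beta))$. The second tends to
$\int_0^t(B(s,\alpha)-B(s,\beta))\,ds$, by \eqref{eq:trace}. This is
\eqref{eq:balance}.

\medskip
\noindent\textbf{Convex entropies.}
We drop the index $i$ in \eqref{eq:P2} and fix $M>\|u\|_{L^\infty}$. Taking
$k=\pm M$ in \eqref{eq:kru} gives $u_t+f(u)_x=0$ in $\mathcal D'$. On $(-M,M)$,
the distribution $m=h''/2$ is a finite nonnegative measure. Differentiation
shows that, on this interval and for suitable constants $c_0,c_1,c_2$,
\begin{align*}
 h(z)&=c_0+c_1z+\int|z-k|\,dm(k),\\
 H(z)&=c_2+c_1f(z)+\int|f(z)-f(k)|\,dm(k).
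\end{align*}
Integrating \eqref{eq:kru} with respect to $m$ gives $h(u)_t+H(u)_x\le0$.

\end{document}
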